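# The largest minimum distance of (r,δ) locally repairable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silberstein, Rawat, Koyluoglu and Vishwanath proved a Singleton-type bound $d\le d^*$ for scalar and vector codes with all-symbol $(r,\delta)$ locality, and attained it under a congruence condition on the length. We prove a sharper bound for all parameters and all codes, including nonlinear ones. It equals $d^*$ when a certain multigraph exists, and is given by a closed formula otherwise. The bound is attained by a matroid for all parameters. It is attained by scalar and vector linear codes outside an explicit set of low-rate parameters. In particular, it is the exact optimum whenever a repair group is no larger than the dimension, whenever the rate is at least $1/3$, and whenever $n\ge(r+\delta-1)^2$.

## 1. Introduction

### 1.1 Setting

Let $C\subseteq\Sigma^n$ be a code over a finite alphabet, with minimum distance $d$, and put $k=\lceil\log_{|\Sigma|}|C|\rceil$. For a vector code storing $M$ field symbols with $\alpha$ symbols per node, as in [1], we have $\Sigma=\mathbb F^\alpha$ and $k=\lceil M/\alpha\rceil$.

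Fix $r\ge1$ and $\delta\ge2$. A *repair set* is a set $S$ of at most $r+\delta-1$ coordinates such that any two codewords either agree on $S$ or differ in at least $\delta$ positions of $S$. The code has *$(r,\delta)$ locality* if the repair sets cover $[n]$. We assume $k>r$, since MDS codes are optimal otherwise.

Throughout the paper we write
$$t=\delta-1,\qquad s=r+t,$$
$$k=(u+1)r-a\quad(0\le a<r),\qquad n=ws+m\quad(0\le m<s),\qquad b=s-m.$$
Thus $u=\lceil k/r\rceil-1\ge1$ and $n=(w+1)s-b$. The bound of [1], which extends [2, 3, 4], is
$$d\le d^*:=n-k+1-ut.$$
Locality forces $d\ge\delta$, so we always assume $n\ge k+(u+1)t$. Equivalently,
$$w\ge u+1,\qquad\text{or}\qquad w=u\ \text{ and }\ b\le a.\tag{1}$$

Two more quantities are needed. First, write $m=\gamma w+\varepsilon$ with $0\le\varepsilon<w$, and put
$$\sigma=u\gamma+\min\{u,\varepsilon\}\le m.$$
Second, call a loopless multigraph on $w+1$ vertices *admissible* if every $u+1$ vertices span at most $a$ edges. Let $E$ be the largest number of edges in an admissible multigraph. Clearly $E\ge a$.

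### 1.2 Previous results

* The main theorem of [1] attains $d^*$ when $m=0$ or $b\le a$, over fields of exponential size. Tamo–Barg codes [5] and their shortenings [6, 7] need only small fields.
* Song et al. [8] and Westerbäck et al. [9] decided whether linear codes attain $d^*$, except in part of the region $b>a\ge u$. The paper [9] also extends the problem to matroids.
* For linear codes with $\delta=2$, the optimum is $d^*$ or $d^*-1$. Wang and Zhang [10] determined it for $b\le w$. Khabbazian and Médard [11] proved that it is $d^*$ exactly when $m=0$ or $b\le E$.
* For general $\delta$, Pöllänen et al. [12] constructed codes with $d\ge d^*-\min\{t,\sigma\}$ over large fields. They proved this optimal within one family of matroids when no member of the family attains $d^*$, and suggested that it is "tight or almost tight" in general.
* The best upper bound I know for $\delta>2$ over unrestricted fields is that of Cai et al. [13], for linear codes. It is sharp in certain ranges; their two new optimal families require $2a<r$ and $u\ge s$. They list two regions, both inside $a\ge u$, $b>\max\{a,w\}$, in which even the attainability of $d^*$ is open.

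### 1.3 New results

Define
$$D=\begin{cases}d^*&\text{if }b\le E,\\ d^*-\min\{t,\sigma\}&\text{if }b>E.\end{cases}$$
If $m=0$, then $\sigma=0$ and $D=d^*$.

**Theorem 1.** For all parameters, every code with $(r,\delta)$ locality, over any alphabet, has $d\le D$. The same holds for matroids, and some matroid attains $D$.

Call the parameters *exceptional* if
$$m>0,\qquad 2\le u\le a,\qquad \max\{w,\ k,\ u(u-1)r\}<b\le E.$$

**Theorem 2.** For all non-exceptional parameters, some linear $[n,k]$ code with $(r,\delta)$ locality has $d=D$. So does some linear vector code, for every $M,\alpha$ with $\lceil M/\alpha\rceil=k$.

If $m=0$, $b\le a$, or $b>E$, the code is explicit over every $\mathbb F_q$ with $q\ge2n$ and $q\equiv1\pmod\ell$, where $\ell\le2s$ is specified in Section 3. This includes every case with $D<d^*$.

**Corollary 3.** The largest minimum distance is exactly $D$, for scalar, vector and nonlinear codes alike, under any one of the conditions
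$$s\le k,\qquad n\le3k,\qquad k\le2r,\qquad k>r^2,\qquad n\ge s(s-1).$$
Under any of the last three, Lemma 9 gives $D$ in closed form.

Indeed, exceptional parameters satisfy $k<b<s$, $2r<k\le r^2$ and $w<b\le s-1$. They also satisfy $w\ge3$, by (1).

The main new result is the upper bound. It shows that the distance obtained in [12] is exactly optimal whenever no matroid attains $d^*$. Theorems 1 and 2 extend the criterion of [11] from linear codes with $\delta=2$ to general $\delta$ and arbitrary codes. In terms of $E$, they decide the two open regions of [13] for all matroids, and for codes outside the exceptional set.

Two limitations remain. For exceptional parameters I do not prove that a code attains $D=d^*$. Also, no general closed formula for $E$ is known. That difficulty is inherent, since the case $\delta=2$ already contains the extremal problem for graphs of given girth [11].

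**Example.** Let $k=6$, $r=4$, $\delta=7$ and $20\le n\le29$. Then $E=6$.

| $n$ | 20 | 21 | 22 | 23 | 24 | 25 | 26 | 27 | 28 | 29 |
|---|---|---|---|---|---|---|---|---|---|---|
| $d^*$ | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 |
| optimum | 9 | 9 | 10 | 10 | 13 | 14 | 15 | 16 | 17 | 18 |

The theorem of [1] covers $n=20,28,29$. The other seven lengths lie in an open region of [13].

## 2. The upper bound

The idea is that, when $d>d^*-t$, the repair sets themselves form a matroid whose short circuits are severely restricted.

### 2.1 Closure and chains

For a code, let $\langle A\rangle$ be the set of coordinates whose values are determined by the values on $A$. For a matroid of rank $k$ on $[n]$, let $\langle A\rangle$ be the closure of $A$. In both settings the following hold.

* If $|B|<k$, then $\langle B\rangle\ne[n]$. For codes this is the pigeonhole principle.
* The largest closed set other than $[n]$ has size $n-d$.
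* A set $S$ with $|S|\le s$ is a repair set if and only if $S\subseteq\langle S\setminus T\rangle$ whenever $|T|\le t$.

For matroids, the last two statements define $d$ and the repair sets, following [9]. We use only these properties and the fact that $\langle\cdot\rangle$ is a closure operator.

Put $\Delta=d^*-d$, so that $n-d=k-1+ut+\Delta$. The first lemma is the greedy argument of [2, 3].

**Lemma 4.**

(a) If $|B|<k$, then $|\langle B\rangle|\le|B|+ut+\Delta$.

(b) If $0\le j\le u$ and $|B|\le jr$, then $|\langle B\rangle|\le|B|+jt+\Delta$.

*Proof.* (a) Enlarge $B$ to size $k-1$, each time adding a coordinate outside the current closure. This gives $|\langle B\rangle|+k-1-|B|\le n-d$.

(b) Use downward induction on $j$. The case $j=u$ follows from (a), since $ur<k$. For $j<u$, choose a repair set $S\not\subseteq\langle B\rangle$. Then $|S\setminus\langle B\rangle|>t$. Form $B'$ by adding to $B$ all but $t$ elements of $S\setminus\langle B\rangle$. Then $|B'|\le(j+1)r$ and $S\subseteq\langle B'\rangle$. Hence $|\langle B'\rangle|-|B'|\ge|\langle B\rangle|-|B|+t$, and the induction hypothesis applies to $B'$. ∎

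In particular, $\Delta\ge0$. Each repair set lies in the closure of at most $r$ coordinates, so any $j\le u$ repair sets satisfy
$$|\langle S_1\cup\dots\cup S_j\rangle|\le js+\Delta.\tag{2}$$

A *chain* is a sequence of repair sets $S_1,\dots,S_j$ with $S_i\not\subseteq\langle U_{i-1}\rangle$ for all $i$, where $U_i=S_1\cup\dots\cup S_i$ and $U_0=\emptyset$. Each $S_i\setminus U_{i-1}$ then has more than $t$ elements. Discarding $t$ elements from each shows that
$$\langle U_j\rangle\text{ is the closure of a set of size }|U_j|-jt\le jr.\tag{3}$$
Consequently a chain of length $j\le u$ can be extended, and by Lemma 4(b) it satisfies
$$|\langle U_j\rangle|\le|U_j|+\Delta.\tag{4}$$

### 2.2 The matroid of repair sets

In this subsection assume $\Delta<t$. Then
$$s-\Delta>r>a.\tag{5}$$
For a family $\mathcal I$ of repair sets, write $\langle\mathcal I\rangle$ for the closure of its union. Define its *loss* by
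$$\lambda(\mathcal I)=s|\mathcal I|-\Big|\bigcup\mathcal I\Big|.$$
Loss is nonnegative, monotone, and superadditive on disjoint families. Call $\mathcal I$ *independent* if $|\mathcal I|\le u+1$ and $\lambda(\mathcal I)\le a$.

**Lemma 5.** Every chain of length at most $u+1$ is independent, and every ordering of an independent family is a chain. The independent families form a matroid $\mathcal N$ on the set of repair sets.

*Proof.* Consider a chain of length $u+1$. If $|U_{u+1}|-(u+1)t<k$, then (3) and Lemma 4(a) give $(u+1)t\le ut+\Delta$, which is false. Hence
$$|U_{u+1}|\ge k+(u+1)t=(u+1)s-a,$$
and the chain is independent. Shorter chains extend to length $u+1$, so they are independent too.

Now let $\mathcal J$ be independent, and let $\mathcal I$ be any family with $|\mathcal I|<|\mathcal J|$. By (5) and (2),
$$\Big|\bigcup\mathcal J\Big|\ge(|\mathcal I|+1)s-a>|\mathcal I|s+\Delta\ge|\langle\mathcal I\rangle|.$$
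So some member of $\mathcal J$ is not contained in $\langle\mathcal I\rangle$. Taking $\mathcal I=\mathcal J\setminus\{S\}$ for each $S\in\mathcal J$ shows that every ordering of $\mathcal J$ is a chain. Taking $\mathcal I$ independent then gives the augmentation axiom. ∎

Thus, if $\mathcal I$ is independent, $|\mathcal I|\le u$ and $S\notin\mathcal I$, then $\mathcal I\cup\{S\}$ is dependent exactly when $S\subseteq\langle\mathcal I\rangle$.

Call a circuit of $\mathcal N$ *short* if it has at most $u+1$ members. Each member of a short circuit lies in the closure of the others. A *triangle* is a short circuit with three members.

**Lemma 6.** Every short circuit has at most three members. Every triangle $\mathcal T$ contains a pair, called its *heavy pair*, whose loss $\lambda_0$ satisfies
$$s-\Delta\le2\lambda_0\le2a,\qquad\lambda(\mathcal T)\le3\lambda_0.$$

*Proof.* Let $\mathcal T$ be a short circuit with $c$ members and union $U$. Call a coordinate *private* if it lies in exactly one member. Let $S_0$ be a member with the most private coordinates, say $s-\theta$ of them. By (4), applied to the other members, $s-\theta\le\Delta$. Hence $\theta\ge s-\Delta>a$.

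Put $\lambda_0=\lambda(\mathcal T\setminus\{S_0\})\le a$. Then $\lambda(\mathcal T)=\lambda_0+\theta$. Every non-private coordinate of $U$ lies in at least two members, so $2|U|\le cs+c(s-\theta)$. This says $2\lambda(\mathcal T)\ge c\theta$, and therefore
$$(c-2)\theta\le2\lambda_0\le2a<2\theta.$$
Thus $c\le3$. For $c=3$ we get $\theta\le2\lambda_0$, which gives the remaining assertions. ∎

The next lemma converts overlaps into edges, as is done in [11] for $\delta=2$.

**Lemma 7.** If some family of $w+1$ repair sets contains no short circuit, then $b\le E$.

*Proof.* Take these sets as vertices. For each coordinate lying in $\mu\ge2$ of them, join those $\mu$ vertices by a path of $\mu-1$ new edges. For each vertex $S$, also add $s-|S|$ edges from $S$ to another vertex.

Every subfamily $\mathcal I$ spans at most $\lambda(\mathcal I)$ edges, with equality for the whole family. Any $u+1$ of the sets are independent, so the multigraph is admissible. It has at least $(w+1)s-n=b$ edges. ∎

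### 2.3 Proof that $d\le D$

**Lemma 8.** If nonnegative integers $\beta_1,\dots,\beta_w$ have sum at least $m$, then some $u$ of them have sum at least $\sigma$.

*Proof.* Sort them in decreasing order. If $\beta_u\ge\gamma+1$, the first $u$ sum to at least $u\gamma+u$. Otherwise they sum to at least $m-(w-u)\gamma=u\gamma+\varepsilon$. ∎

Since $\Delta\ge0$, it remains to derive a contradiction from
$$b>E,\qquad\Delta<t,\qquad\Delta<\sigma.$$
Here $b>a$, so $w\ge u+1$ by (1). By Lemma 7, a family with no short circuit has at most $w$ members.

**Case 1: there is no triangle.** Choose a minimal family $S_1,\dots,S_h$ of repair sets whose individual closures cover $[n]$. We have $h\ge2$ because $r<k$. By minimality, the family contains no circuit of size one or two. By Lemma 6 it therefore contains no short circuit, so $h\le w$.

Partition $[n]$ into $P_1,\dots,P_w$, with $P_i\subseteq\langle S_i\rangle$ for $i\le h$ and $P_i=\emptyset$ for $i>h$. The numbers $\beta_i=\max\{|P_i|-s,0\}$ have sum at least $m$. If $J$ consists of at most $u$ indices with $\beta_i>0$, then (2) gives
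$$\sum_{i\in J}(s+\beta_i)\le|J|s+\Delta.$$
Lemma 8 now gives $\sigma\le\Delta$, a contradiction.

**Case 2: there is a triangle and $u=2$.** By Lemma 6,
$$b=s-m\le s-\sigma<s-\Delta\le2a.$$
On the other hand, $w+1\ge4$. Two disjoint vertex pairs, each joined by $a$ parallel edges, give an admissible multigraph. Hence $E\ge2a>b$, a contradiction.

**Case 3: there is a triangle and $u\ge3$.** Let $\mathcal T=\{S_0,S_1,S_2\}$ be a triangle whose heavy pair $\{S_1,S_2\}$ has loss $\lambda_0$. Put $F=\langle S_1\cup S_2\rangle$, which contains $S_0$.

*Claim: every member of every triangle is contained in $F$.*

Suppose a triangle $\mathcal T'$ has a member not contained in $F$. Then $\mathcal T\cup\mathcal T'$ has rank 3 or 4 in $\mathcal N$. Note that any two members of a triangle span that triangle in $\mathcal N$.

If the rank is 4, the two heavy pairs form an independent family of four sets. By Lemma 6 and superadditivity, its loss is at least $s-\Delta>a$. This is impossible.

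If the rank is 3, each triangle has at most one member in the $\mathcal N$-span of the other. From each triangle choose two members outside the span of the other. These four sets are distinct and dependent, while any three of them are independent. They form a short circuit of size four, contrary to Lemma 6. This proves the claim.

Choose a minimal family $S_3,\dots,S_h$ of repair sets with $F\cup\langle S_3\rangle\cup\dots\cup\langle S_h\rangle=[n]$. No $S_i$ with $i\ge3$ lies in $F$ or in the closure of another $S_j$. Together with the claim, this shows that $S_1,\dots,S_h$ contain no short circuit. Thus $h\le w$. Partition $[n]\setminus F$ into $P_3,\dots,P_w$, with $P_i\subseteq\langle S_i\rangle$ for $i\le h$ and $P_i=\emptyset$ otherwise.

Put $x=|F|-2s$. Lemma 6 gives $x\ge s-3\lambda_0$. Since $b>a\ge\lambda_0$,
$$\sum_{i=3}^w(|P_i|-s)=m-x\le3\lambda_0-b<2\lambda_0.$$
We can therefore choose integers $0\le\beta_i\le\max\{|P_i|-s,0\}$, for $3\le i\le w$, with
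$$\sum_{i=3}^w\beta_i=\max\{m-x,0\}\le2\lambda_0.\tag{6}$$
Set $\beta_1=\max\{x,0\}$ and $\beta_2=0$. The sum of all the $\beta_i$ is at least $m$.

Let $J$ consist of at most $u$ indices with $\beta_i>0$. We show that $\sum_{i\in J}\beta_i\le\Delta$. If $1\notin J$, this follows from (2), as in Case 1.

If $1\in J$, then $\beta_1=x$. Put $J'=J\setminus\{1\}$. If $|J'|=u-1$, remove from $J'$ an index with the smallest $\beta_i$. Since $u-1\ge2$, that value is at most $\lambda_0$ by (6). In either event, $j:=|J'|+2\le u$ and
$$\sum_{i\in J}\beta_i\le x+\lambda_0+\sum_{i\in J'}\beta_i.$$
By (3), $F$ is the closure of $2r-\lambda_0$ coordinates. So $F\cup\bigcup_{i\in J'}P_i$ lies in the closure of at most $jr-\lambda_0$ coordinates, and Lemma 4(b) gives
$$js+x+\sum_{i\in J'}\beta_i\le js-\lambda_0+\Delta.$$
Thus $\sum_{i\in J}\beta_i\le\Delta$. Lemma 8 again gives $\sigma\le\Delta$, a contradiction.

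Triangles require $u\ge2$, so the three cases are exhaustive. ∎

## 3. Attaining the bound when $m=0$, $b\le a$, or $b>E$

We modify the codes of Tamo and Barg [5]. Let $\ell\ge s$ divide $q-1$. Let $V_{\ell,K}$ be the span of the $K$ monomials of lowest degree among
$$X^{j\ell+i},\qquad j\ge0,\quad0\le i<r.$$
Its members have degree at most
$$K-1+(\lceil K/r\rceil-1)(\ell-r).\tag{7}$$
On a coset of the subgroup of order $\ell$ in $\mathbb F_q^*$, each member agrees with a polynomial of degree less than $r$. So any $s$ distinct points of a coset form a repair set. Each construction below uses fewer than $2n$ points of $\mathbb F_q^*$.

**Distance $d^*-\sigma$, for $w\ge u+1$.** Evaluate $V_{\ell,k}$ on $w$ cosets, modified as follows.

* If $\varepsilon\ge u$, take $\ell=s+\gamma+1$ and delete one point from each of $w-\varepsilon$ cosets.
* If $\varepsilon<u$, take $\ell=s+\gamma$ and repeat one point in each of $\varepsilon$ cosets.

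The length is $n$, and every coordinate lies in a repair set. By (7), a nonzero polynomial vanishes on at most $k-1+ut+\sigma$ coordinates. This is less than $(u+1)s+m\le n$. So the dimension is $k$ and $d\ge d^*-\sigma$.

**Shortening, for $b<r$** (as in [6, 7]). Take $\ell=s$ and $w+1$ cosets. Choose a $k$-dimensional subspace of $V_{s,k+b}$ vanishing at $b$ given points of one coset, and delete those points. The rest of that coset is still a repair set.

By (7), a nonzero polynomial in the subspace has at most
$$k-1+(\lceil(k+b)/r\rceil-1)t\le k-1+(u+1)t<n$$
zeros among the remaining points. So the dimension is $k$. Moreover $d\ge d^*$ if $b\le a$, and $d\ge d^*-t$ otherwise.

For $m=0$ use the first construction, and for $b\le a$ use the second. For $b>E$, use the first if $\sigma\le t$. If $\sigma>t$, then $m>t$, so $b<r$ and the second applies. In each case $d\ge D$.

## 4. Attaining the bound when $m>0$ and $a<b\le E$

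Put $g=w+1$. Write $e(I)$ for the number of edges spanned by a vertex set $I$.

### 4.1 The number $E$

The next lemma holds for all parameters. Part (c) is essentially known; compare [9, 10, 11].

**Lemma 9.**

(a) If $u=1$, then $E=a\binom{w+1}{2}$.

(b) If $a\ge u$, then a path is admissible, so $E\ge w$.

(c) If $a<u$, put $z=w+1-u$ and $p=\lfloor u/(u-a)\rfloor$. Then $E=a+z-\lceil z/p\rceil$, and a forest attains this value.

*Proof.* Parts (a) and (b) are immediate. For (c), put $c=u-a$.

Split $u$ vertices into $c$ paths with at least $p$ vertices each. Split the other $z$ vertices into $\lceil z/p\rceil$ paths with at most $p$ vertices each. Any $u+1$ vertices meet at least $c+1$ paths, so they span at most $a$ edges. This forest has the stated number of edges.

Conversely, let $G$ be admissible. Every set $I$ with $|I|\ge u+1$ has $e(I)<|I|-c$. Otherwise, delete edges until equality holds, delete a vertex of degree at most one, and repeat. This would end with $u+1$ vertices spanning at least $a+1$ edges.

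Hence $N:=g-e([g])>c$. At least $N$ components of $G$ are trees. Delete the $N-c$ smallest tree components. The remaining vertex set $I$ has $e(I)=|I|-c$, so $|I|\le u$. It contains at least $c$ tree components, so each deleted component has at most $p$ vertices. Therefore $z\le(N-c)p$, which gives $e([g])\le a+z-\lceil z/p\rceil$. ∎

### 4.2 A matroid attaining $d^*$

Fix an admissible multigraph $G$ on $[g]$ with exactly $b<s$ edges. Take one coordinate for each edge, and $s-\deg(i)$ further coordinates for each vertex $i$. This gives $gs-b=n$ coordinates. Let $S_i$ consist of the edges at $i$ and the further coordinates of $i$. Put
$$S_I=\bigcup_{i\in I}S_i,\qquad f(I)=|S_I|-t|I|=r|I|-e(I).$$
If $1\le|I|\le u$, then $f(I)\ge r$, since $G$ is loopless and $e(I)\le a<r$.

If $|I|=j\ge u+1$, averaging over $(u+1)$-subsets gives $e(I)\le a\,j(j-1)/(u(u+1))$. Hence
$$f(I)-k\ge(j-u-1)\left(r-\frac{a(j+u)}{u(u+1)}\right).\tag{8}$$
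So $f(I)\ge k$ for $u<j\le\max\{u+1,u^2\}$, and in particular for $u<j\le2u$.

**Proposition 10.** The function
$$\rho(A)=\min\Big\{k,\ \min_{|I|\le u}\big(|A\cup S_I|-t|I|\big)\Big\}$$
is the rank function of a rank-$k$ matroid with $(r,\delta)$ locality and $d\ge d^*$.

*Proof.* The function is integer-valued and monotone, and $0\le\rho(A)\le|A|$. Submodularity for a pair $A,B$ is clear if either set has rank $k$. Otherwise, let $I,J$ attain the inner minima. Then
$$\rho(A)+\rho(B)\ge\big(|A\cup B\cup S_{I\cup J}|-t|I\cup J|\big)+\big(|(A\cap B)\cup S_{I\cap J}|-t|I\cap J|\big).$$
The second term is at least $\rho(A\cap B)$. If $|I\cup J|\le u$, the first is at least $\rho(A\cup B)$ by definition. Otherwise $u<|I\cup J|\le2u$, and the first term is at least $f(I\cup J)\ge k\ge\rho(A\cup B)$.

The set $S_i$ and all its $r$-subsets have rank $r$, so $S_i$ is a repair set. Every set of $k+ut$ coordinates has rank $k$, so $d\ge d^*$. ∎

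Sections 2 and 3 and Proposition 10 prove Theorem 1.

### 4.3 Linear codes from sparse multigraphs

Call $G$ *sparse* if $f(I)\ge k$ whenever $|I|>u$. In that case every basis $B$ of the matroid above satisfies
$$|B\cap S_I|\le f(I),\quad\text{equivalently}\quad|S_I\setminus B|\ge t|I|,\qquad\text{for all }I.\tag{9}$$
For $|I|\le u$ this follows from the definition of $\rho$. For larger $I$ it follows from $|B|=k$.

**Proposition 11.** If $G$ is sparse, a linear code attains $d^*$ over every $\mathbb F_q$ with $q>\binom nk$.

*Proof.* We use the standard generic-matrix argument; compare [9, 11]. Form an $(n-k)\times n$ matrix $H$ with $t$ rows supported on each $S_i$, and $f([g])-k\ge0$ further rows of full support. Fill the supports with distinct indeterminates.

For a basis $B$, (9) and Hall's theorem give a perfect matching between the rows and the columns outside $B$. So the corresponding minor is a nonzero multilinear polynomial. The product of these minors has degree less than $q$ in each variable. Choose values in $\mathbb F_q$ at which it is nonzero.

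The kernel of $H$ then has dimension $k$, and every basis is an information set. Hence $d\ge d^*$. The restriction to $S_i$ satisfies $t$ independent checks, and any $r$ of its coordinates are independent. It is therefore an $[s,r,\delta]$ MDS code. ∎

**Lemma 12.** The multigraph $G$ is sparse if it is a forest, or if $u\ge2$ and $b\le\max\{k,u(u-1)r\}$.

*Proof.* Let $|I|=j>u$. In a forest, repeatedly deleting a vertex of degree at most one gives $e(I)\le a+j-u-1$. Hence $f(I)\ge k$.

Now let $u\ge2$. By (8) we may assume $j\ge u^2+1$. If $b\le u(u-1)r$, then
$$f(I)\ge(u^2+1)r-b\ge(u+1)r\ge k.$$
For $u\ge3$ we have $k\le u(u-1)r$, so only the case $u=2$, $b\le k=3r-a$ remains. If $2a\ge r$, then $f(I)\ge5r-k\ge k$. If $2a<r$, then (8) covers $j\le10$, while $j\ge11$ gives $f(I)\ge11r-k\ge k$. ∎

**Remark.** For forests, the Gabidulin precoding of [1] gives an explicit code. Let $C_0\subseteq\mathbb F_q^n$, with $q\ge s$, be defined by an $[s,r]$ Reed–Solomon constraint on each $S_i$. A nonzero dual word is a sum of nonzero local dual words, indexed by some $I\ne\emptyset$. It is supported in $S_I$, and since $e(I)<|I|$, its weight is at least $(r+1)|I|-2e(I)>f(I)$. By (9), every basis is independent in $C_0$.

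View the generator columns of $C_0$ as elements $y_1,\dots,y_n$ of $\mathbb F_{q^N}$, where $N=\dim C_0$. The code generated by $(y_j^{q^i})_{0\le i<k,\ j\in[n]}$ satisfies all the local checks. By the Moore determinant, every basis is an information set of this code, so $d\ge d^*$.

### 4.4 The case $k\le2r$

When $u=1$, the multigraph need not be sparse. We use a geometric construction instead.

**Proposition 13.** If $u=1$, $m>0$ and $a<b\le a\binom g2$, then a linear code attains $d^*$.

*Proof.* Here $a\ge1$ and $k=2r-a$. Work in the algebraic closure of a prime field of characteristic greater than $\max\{a,2^{g+1}\}$. For $i\in[g]$, let $\Gamma_i$ be the plane curve $Y=Q_i(X)$, where $Q_i=2^iX^a-4^i$. We have
$$Q_i-Q_j=(2^i-2^j)(X^a-2^i-2^j).$$
So each pair of curves meets in $a$ points, and all $a\binom g2$ intersection points have distinct $X$-coordinates. Choose $b$ of them and call them *shared*.

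Consider the $k$-dimensional space
$$L=\{\phi_0(X)+\phi_1(X)Y:\ \deg\phi_0<r,\ \deg\phi_1<r-a\}.$$
Add further points one at a time until each curve carries exactly $s$ chosen points. A new point on $\Gamma_i$ must have a new $X$-coordinate, lie on no other curve, and satisfy the following condition.

> For every set $A$ of previously chosen points: if some member of $L$ vanishes on $A$ but not identically on $\Gamma_i$, then some member of $L$ vanishes on $A$ but not at the new point.

These requirements exclude only finitely many points of $\Gamma_i$, so they can be met. We obtain $gs-b=n$ points, all defined over a finite field. Evaluate $L$ on them. On each curve, the members of $L$ restrict to polynomials in $X$ of degree less than $r$. This gives $(r,\delta)$ locality.

It remains to show that a nonzero $\Phi\in L$ has at most $k-1+t$ zeros among the chosen points.

If $\Phi$ vanishes identically on some $\Gamma_i$, then $\Phi=(Y-Q_i)\phi_1$. It has at most $s+r-a-1=k-1+t$ zeros.

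Otherwise, suppose $\Phi$ has $y$ shared zeros and $y'$ other zeros. Since $L$ contains all polynomials in $X$ of degree less than $r$, the shared zeros impose at least $\min\{y,r\}$ independent conditions on $L$. This number is at least $y-t$, because $y\le b<s$. Each other zero, taken in the order of selection, imposes one more independent condition, by the requirement above. Since $\Phi\ne0$, we conclude that $y-t+y'\le k-1$. ∎

### 4.5 Proof of Theorem 2

Section 3 covers $m=0$, $b\le a$ and $b>E$. Suppose $m>0$ and $a<b\le E$. Since the parameters are not exceptional, one of the following holds.

* $u=1$. Apply Proposition 13.
* $a<u$ or $b\le w$. By Lemma 9 we may choose $G$ to be a forest. Apply Lemma 12 and Proposition 11.
* $u\ge2$ and $b\le\max\{k,u(u-1)r\}$. Apply Lemma 12 and Proposition 11.

This gives a scalar linear code with $d\ge D$. For a vector code, stack $\alpha$ independent codewords and take any $M$-dimensional subcode. This preserves locality and does not decrease the distance. In both cases Theorem 1 gives $d=D$. ∎

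## References

1. N. Silberstein, A. S. Rawat, O. O. Koyluoglu, S. Vishwanath, *Optimal locally repairable codes via rank-metric codes*, ISIT 2013. arXiv:1301.6331.
2. P. Gopalan, C. Huang, H. Simitci, S. Yekhanin, *On the locality of codeword symbols*, IEEE Trans. Inf. Theory 58 (2012).
3. N. Prakash, G. M. Kamath, V. Lalitha, P. V. Kumar, *Optimal linear codes with a local-error-correction property*, ISIT 2012. arXiv:1202.2414.
4. D. S. Papailiopoulos, A. G. Dimakis, *Locally repairable codes*, IEEE Trans. Inf. Theory 60 (2014).
5. I. Tamo, A. Barg, *A family of optimal locally recoverable codes*, IEEE Trans. Inf. Theory 60 (2014).
6. A. Zeh, E. Yaakobi, *Bounds and constructions of codes with multiple localities*, ISIT 2016.
7. O. Kolosov, A. Barg, I. Tamo, G. Yadgar, *Optimal LRC codes for all lengths $n\le q$*, arXiv:1802.00157.
8. W. Song, S. H. Dau, C. Yuen, T. J. Li, *Optimal locally repairable linear codes*, IEEE J. Sel. Areas Commun. 32 (2014).
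9. T. Westerbäck, R. Freij-Hollanti, T. Ernvall, C. Hollanti, *On the combinatorics of locally repairable codes via matroid theory*, arXiv:1501.00153.
10. A. Wang, Z. Zhang, *An integer programming based bound for locally repairable codes*, arXiv:1409.0952.
11. M. Khabbazian, M. Médard, *On finding the largest minimum distance of locally recoverable codes: a graph theory approach*. Earlier version by M. Khabbazian, arXiv:1809.09227.
12. A. Pöllänen, T. Westerbäck, R. Freij-Hollanti, C. Hollanti, *Bounds on the maximal minimum distance of linear locally repairable codes*, arXiv:1602.04482.
13. H. Cai, C. Fan, Y. Miao, M. Schwartz, X. Tang, *Optimal locally repairable codes: an improved bound and constructions*, arXiv:2011.04966.
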